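\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title{The increasing enumeration of braids of bounded Garside length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\DeclareMathOperator\Div{Div}
\DeclareMathOperator\red{red}
\DeclareMathOperator\card{card}
\DeclareMathOperator\Adj{Adj}
\newcommand\dv{\preccurlyeq}
\newcommand\s{\sigma}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\subjclass[2020]{20F36, 20F60, 05A15}

\begin{document}

\begin{abstract}
The positive braids on $n$ strands whose Garside normal form has at most $d$ factors are the divisors of $\Delta_n^d$.
They are counted by an adjacency matrix and linearly ordered by the Dehornoy ordering.
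Dehornoy asked for a description of their increasing enumeration, and obtained one for three strands.
We solve this problem for all $n$ and $d$.
First, a closed formula gives the successor of any divisor of any positive braid.
Second, for fixed $n$, the whole list is generated by a recursion on a number of blocks that is polynomial in $d$.
The $k$th braid of the list and the rank of a given braid can therefore be computed in polynomial time.
The second result also holds in type~$B$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $n\geq2$. The \emph{braid group} $B_n$ has the presentation
\[
B_n=\left\langle \s_1,\dots,\s_{n-1}\ \left|\
\begin{array}{cl}
\s_i\s_j=\s_j\s_i&\text{for $|i-j|\geq2$}\\
\s_i\s_j\s_i=\s_j\s_i\s_j&\text{for $|i-j|=1$}
\end{array}\right.\right\rangle,
\]
and the $\s_i$ generate the monoid $B_n^+$ of \emph{positive braids}.
We write $\Div(z)$ for the set of left divisors of $z$ in $B_n^+$, and $\Delta_n$ for the half twist.
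The set $\Div(\Delta_n^d)$ consists of the positive braids of Garside length at most $d$.
Normality of a sequence of factors is a condition on adjacent pairs, so there is a matrix $\Adj_n$, indexed by permutations, with
\[
\card\Div(\Delta_n^d)={}^tX\Adj_n^{d-1}X\qquad\text{for $d\geq1$, where ${}^tX=(1,\dots,1)$.}
\]
For $n\geq3$ this number grows exponentially with $d$.
P.~Dehornoy studied the matrix in \cite{DehNormal} and conjectured that its characteristic polynomial divides that of $\Adj_{n+1}$.
F.~Hivert, J.-C.~Novelli and J.-Y.~Thibon proved this in \cite{HNT}, and L.~Foissy and J.~Fromentin proved the type~$B$ analogue in \cite{FF}.

These counting questions came from a finer one.
The group $B_n$ carries a left-invariant linear ordering, the \emph{Dehornoy ordering} \cite{DehLD,DDRW}, which turns $\Div(\Delta_n^d)$ into a list running from $1$ to $\Delta_n^d$.
In \cite{DehStill}, Dehornoy proposed the complete description of this list as the right way to connect the Garside structure with the ordering.
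For $d=1$ it is a lexicographic list of permutations.
For $n=3$ he built it by a recursion resembling Pascal's triangle.
In general he counted the jumps of each height, using $\Adj_n$, and related the list to subsets of $\Div(\Delta_{n-1}^d)$; he regarded the full description as out of reach.
The normal forms of \cite{Burckel,DehAlt} compare two given positive braids, but do not tell which divisor comes next or how many come before.

The aim of this paper is to describe the list for all $n$ and $d$, both locally and globally.
The local description holds for every positive braid $z$: the successor of $x$ in $\Div(z)$ is obtained by removing an explicit tail from $x$, multiplying by one generator, and removing a second tail.
The global description concerns $z=\Delta_n^d$ with $n$ fixed: the list is the last of $O(d^{21n})$ blocks, each of which is a single braid or a concatenation of at most $n+1$ translates of earlier blocks.
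This gives access to any entry, and to the rank of any braid, in time polynomial in $d$.

The local result rests on a computation of least common multiples, in the manner of the chains of \cite{BS}.
It also derives the linearity of the ordering from its acyclicity, as \cite{DehStill} does for three strands; a different Garside approach to linearity is in \cite{AP}.
For the global result we draw a braid as a system of arcs, one crossing with the real axis at a time.
We use three known ideas.
The ordering is lexicographic on such drawings \cite{FGRRW,RW}.
The Garside length can be read from winding numbers, as B.~Wiest showed in \cite{Wiest}.
The complement of a partly drawn curve consists of a bounded number of long strips, the \emph{streets} of J.~Erickson and A.~Nayyeri \cite{EN}.
The key point is that, given the way the streets are joined and the current winding number, three integers per street determine all completions of Garside length at most $d$, up to a left translation.

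The paper has five sections.
Section~1 fixes the notation and states the two theorems.
Section~2 proves the successor formula.
Section~3 expresses the ordering and the Garside length in terms of arcs.
Section~4 constructs the recursion.
The last section treats other orderings, subgroups of finite index, and type~$B$.

\section{Divisors and the braid ordering.}

We write $[p,q]$ for $\{p,\dots,q\}$; this set is empty if $p>q$.

\subsection{Divisibility}

For $x,y\in B_n$, put $x\dv y$ if $x^{-1}y\in B_n^+$.
We use the following classical facts \cite{BS,Eps}.
The relation $\dv$ is a lattice order on $B_n$, whose operations are written $\wedge$ and $\vee$.
Every braid has the forms $u^{-1}v$ and $u'v'^{-1}$ with $u,v,u',v'$ positive.
The left and right divisors of $\Delta_n^d$ coincide, and there are at most $(n!)^d$ of them.

For $J\subseteq[1,n-1]$, let $H_J$ and $H_J^+$ be the subgroup and the submonoid generated by the $\s_j$ with $j\in J$.
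Every divisor of an element of $H_J^+$ lies in $H_J^+$, and $H_J$ is the group of left and of right fractions of $H_J^+$.

\begin{defi}
Let $z\in B_n^+$.
A \emph{$J$-class} of $\Div(z)$ is a nonempty set of the form $xH_J\cap\Div(z)$.
For $x\in B_n^+$, we denote by $\red_J(x)$ the braid left after removing from $x$ its greatest right divisor in $H_J^+$.
\end{defi}

\begin{lem}\label{L:Class}
The $J$-class of $x\in\Div(z)$ has a least element $\alpha=\red_J(x)$ and a greatest element $\omega$ for $\dv$.
It is the set $\{y\mid\alpha\dv y\dv\omega\}$, and $\alpha^{-1}\omega\in H_J^+$.
\end{lem}

\begin{proof}
For $y,y'$ in the class, write $y^{-1}y'=u^{-1}v=u'v'^{-1}$ with $u,v,u',v'\in H_J^+$. Then
\[
yu^{-1}\dv y\wedge y'\dv y\dv y\vee y'\dv yu'.
\]
So the class is closed under $\wedge$ and $\vee$, and $y\dv y'$ implies $y^{-1}y'\in H_J^+$.
The statement follows because the class is finite.
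\end{proof}

\subsection{The increasing enumeration}

\begin{defi}
A braid is \emph{$\s_r$-positive} if it has an expression in $\s_1^{\pm1},\dots,\s_{r-1}^{\pm1}$ and $\s_r$ in which $\s_r$ occurs.
We write $x<y$ if $x^{-1}y$ is $\s_r$-positive for some $r$.
\end{defi}

As in \cite{DehStill}, it is the largest index that matters.
The relation $<$ is transitive and left-invariant.
It is a linear order by two properties proved in \cite{DehLD}: a $\s_r$-positive braid is nontrivial (\emph{acyclicity}), and any two distinct braids are related by $<$ (\emph{comparison}).
We denote by $\Sigma_{n,d}$ the increasing list of the elements of $\Div(\Delta_n^d)$.

\begin{exam}\label{E:List}
Write $a,b,c$ for $\s_1,\s_2,\s_3$. By \cite{DehStill}, the list $\Sigma_{3,2}$ is
\begin{gather*}
1,\ a,\ aa,\quad b,\ ba,\ baa,\quad bb,\ bba,\quad ab,\ aba,\ abaa,\quad abb,\ abba,\\
aab,\ aaba,\ aabaa,\quad baab,\ baaba,\ baabaa.
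\end{gather*}
The wider spaces separate the $\{1\}$-classes.
\end{exam}

\begin{thrm}\label{T:Succ}
Let $z\in B_n^+$ and $x\in\Div(z)$ with $x\neq z$.
Let $r$ be the least index with $x\s_r\dv z$, and let $p\in[1,r]$ be the least index with $x\,\s_r\s_{r-1}\cdots\s_p\dv z$.
Then the successor of $x$ in $(\Div(z),<)$ is
\begin{equation}\label{E:Succ}
x^+=\red_{[1,r-1]}\big(\red_{[p,r-1]}(x)\,\s_r\big).
\end{equation}
\end{thrm}

\begin{exam}
For $z=\Delta_3^2$ and $x=bba$ we have $r=p=2$.
Since $xb=ab\cdot aa$, we find $x^+=ab$, as in Example~\ref{E:List}.

For $z=\Delta_4^2$ and $x=ccaaba$, the quotient $x^{-1}z$ is $cbbacb$, so $r=3$ and $p=2$.
From $x=ccba\cdot bb$ and $ccba\cdot c=bc\cdot bba$ we obtain $x^+=bc$.
\end{exam}

Iterating \eqref{E:Succ} takes exponentially many steps to reach the middle of $\Sigma_{n,d}$.
The second theorem describes the list as a whole.
We write $+$ for the concatenation of lists, and $g\Sigma$ for the list obtained by multiplying every entry of $\Sigma$ by $g$ on the left.

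\begin{defi}
Let $G$ be a finite subset of $B_n$.
A \emph{block recursion} over $G$ is a finite sequence of lists, called \emph{blocks}.
Each block is either $(g)$ with $g\in G$, or is
\[
g_1\Sigma_1+\dots+g_k\Sigma_k,
\]
where $k\leq n+1$, the $g_i$ lie in $G$ and the $\Sigma_i$ are earlier blocks.
\end{defi}

\begin{thrm}\label{T:Block}
For every $n\geq2$ there are a constant $C_n$ and a finite set $G_n\subset B_n$ with the following property.
For every $d\geq0$, the list $\Sigma_{n,d}$ is the last block of a block recursion over $G_n$ with at most $C_n(d+2)^{21n}$ blocks.
The equations of this recursion can be computed in time polynomial in $d$.
\end{thrm}

\begin{coro}\label{C:Rank}
Fix $n$.
The $k$th entry of $\Sigma_{n,d}$ can be computed in time polynomial in $d$.
For a braid given by a word $w$, the number of smaller entries of $\Sigma_{n,d}$ can be computed in time polynomial in $d$ and the length of $w$.
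\end{coro}

We have not tried to optimize the exponent.

\section{The successor formula.}

In this section we fix $z\in B_n^+$ and $r\in[1,n-1]$.
The only property of $<$ that we use is acyclicity.
For $j\in[1,r]$, put $c_j=\s_r\s_{r-1}\cdots\s_j$.

\begin{lem}\label{L:Chain}
For $w\in H^+_{[1,r-1]}$ there are $j\in[1,r]$, $w_1\in H^+_{[1,r-2]}$ and $w_2\in H^+_{[j,r-1]}$ such that
\[
\s_r\vee w=w\,c_j\qquad\text{and}\qquad w=w_1w_2.
\]
If $w\in H^+_{[p,r-1]}$ with $p\leq r$, then $j\geq p$.
\end{lem}

\begin{proof}
We first show that, for $i\leq r-1$,
\begin{equation}\label{E:Lcm}
c_j\vee\s_i=\begin{cases}\s_i\,c_{j-1}&\text{if $i=j-1$,}\\ \s_i\,c_j&\text{otherwise.}\end{cases}
\end{equation}
The braid $c_j$ has only one positive expression, so $\s_i$ is not a left divisor of it.
We have $\s_ic_j=c_j\s_i$ for $i\leq j-2$, and $\s_ic_j=c_j\s_{i+1}$ for $j\leq i\leq r-1$.
This proves the second case.
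For $i=j-1$, the braid $\s_ic_{j-1}=c_{j-1}\s_j$ is a common multiple, so the least one is $\s_ic_j$ or $\s_ic_{j-1}$.
The former is $\s_r\cdots\s_{j+1}\,\s_{j-1}\s_j$, which is not a multiple of $c_j$.
This proves \eqref{E:Lcm}.

We now use induction on the length of $w$, starting from $j=r$ for $w=1$.
If the statement holds for $w$, then $\s_r\vee w\s_i=w\,(c_j\vee\s_i)$.
If $i\leq j-2$, the index $j$ is unchanged and $\s_i$ commutes with $w_2$, so we append it to $w_1$.
If $i\geq j-1$, the new index is $\min(i,j)$ and we append $\s_i$ to $w_2$.
The last assertion follows from the same induction.
\end{proof}

\begin{defi}
For $y\in\Div(z)$, let $[y]$ be its $[1,r-1]$-class.
We draw an \emph{arrow} $[y]\to[y\s_r]$ whenever $y\s_r\in\Div(z)$.
\end{defi}

By acyclicity, the arrows form no directed cycle.

\begin{lem}\label{L:Arrow}
Let $A$ be a $[1,r-1]$-class with greatest element $\omega$.
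An arrow leaves $A$ if, and only if, $\omega\s_r\dv z$.
In that case let $p$ be least with $\omega c_p\dv z$, and put $y_0=\red_{[p,r-1]}(\omega)$.
Then $y_0\s_r\dv z$, and the target of every arrow leaving $A$ can be reached from $A^+=[y_0\s_r]$ by a possibly empty sequence of arrows.
\end{lem}

\begin{proof}
Let $y\in A$, and apply Lemma~\ref{L:Chain} to $w=y^{-1}\omega$.
We get $y\s_r\vee\omega=\omega c_j$, hence
\begin{equation}\label{E:Exit}
y\s_r\dv z\iff\omega c_j\dv z.
\end{equation}
This gives the first assertion.
When $p$ is defined, the two conditions in \eqref{E:Exit} are equivalent to $j\geq p$.

Let $A'$ be the $[p,r-1]$-class of $\omega$, whose least element is $y_0$.
For $y\in A'$ we have $w\in H^+_{[p,r-1]}$, so $j\geq p$ and $y\s_r\dv z$.

Conversely, let $y\in A$ satisfy $y\s_r\dv z$.
Then $j\geq p$, so $y'=yw_1=\omega w_2^{-1}$ lies in $A'$.
As $w_1$ commutes with $\s_r$, we have $[y\s_r]=[y'\s_r]$.

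It remains to reach $[y'\s_r]$ from $[y_0\s_r]$.
We can pass from $y_0$ to $y'$ inside $A'$ by steps $t\mapsto t\s_i$ with $i\leq r-1$.
If $i\leq r-2$, then $[t\s_i\s_r]=[t\s_r]$.
If $i=r-1$, then $z$ is a multiple of
\[
t\s_r\vee t\s_{r-1}=t\s_r\s_{r-1}\s_r=t\s_{r-1}\s_r\s_{r-1},
\]
which gives the arrow $[t\s_r]=[t\s_r\s_{r-1}]\to[t\s_r\s_{r-1}\s_r]=[t\s_{r-1}\s_r]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Succ}]
Define $x^+$ by \eqref{E:Succ}.
By the choice of $r$, the braid $x$ is the greatest element of its $[1,r-1]$-class $A$.
By Lemma~\ref{L:Arrow}, the braid $x^+$ lies in $\Div(z)$ and is the least element of $A^+$.
Moreover $x^{-1}x^+=u^{-1}\s_rv^{-1}$ with $u,v\in H^+_{[1,r-1]}$, so $x<x^+$.

We prove the following by induction on $r\in[1,n]$: starting from the least element of a $[1,r-1]$-class, the iterates of $x\mapsto x^+$ run through the whole class, without leaving it, and arrive at its greatest element.
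For $r=1$ the classes are singletons.

Assume the claim for $r$, and let $C$ be a $[1,r]$-class.
Let $A_0$ be the $[1,r-1]$-class of the least element of $C$.
Put $A_{k+1}=A_k^+$ as long as an arrow leaves $A_k$.
These classes lie in $C$.
Since there is no cycle, the sequence stops at some $A_m$.
The greatest element of $A_m$ cannot be multiplied by any of $\s_1,\dots,\s_r$ within $\Div(z)$, so it is the greatest element of $C$.

Let $A\subseteq C$ be any $[1,r-1]$-class.
By Lemma~\ref{L:Class} it can be reached from $A_0$.
By Lemma~\ref{L:Arrow}, if it can be reached from $A_k$ and differs from $A_k$, then it can be reached from $A_{k+1}$.
Hence $A$ is one of $A_0,\dots,A_m$.
The iterates run through these classes in turn, which proves the claim for $r+1$.

For $r=n$, the increasing sequence $1,1^+,1^{++},\dots$ exhausts $\Div(z)$.
\end{proof}

Every braid is $x^{-1}y$ with $x,y$ in some $\Div(z)$, so this argument also proves the comparison property.
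Each quotient $x^{-1}x^+$ was written with exactly one positive letter.
Comparing exponent sums shows that the enumeration of $\Div(z)$ follows a path of length $2(\card\Div(z)-1)-|z|$ in the Cayley graph, where $|z|$ is the length of $z$ in the $\s_i$.

\section{Labelled arcs.}

\subsection{Arcs and the ordering}

Let $D$ be the round disc whose diameter, the \emph{axis}, is the real interval from $0$ to $n+1$.
We puncture it at $1,\dots,n$.
The axis is cut into the \emph{segments} $S_j=(j,j+1)$ for $j\in[0,n]$; those with $j\in[1,n-1]$ are \emph{inner}.
We identify $B_n$ with the mapping class group of $D$, acting on the left, with $\s_i$ the counterclockwise half twist about $S_i$.
For $i\in[1,n-1]$, let $V_i$ be the vertical chord through $i+\frac12$, oriented upwards.

The \emph{crossings} of an arc transverse to the axis are its intersections with the axis.
They cut the arc into \emph{pieces}.
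The \emph{itinerary} of the arc is the sequence of indices of the segments it crosses.
The arc is \emph{reduced} if consecutive indices differ.
The following facts are standard \cite{FM}.
A system of disjoint arcs can be made reduced by removing bigons, and the reduced itinerary of an arc with given endpoints characterizes its isotopy class.
The map $x\mapsto(xV_1,\dots,xV_{n-1})$ is a bijection from $B_n$ onto the isotopy classes of systems of disjoint arcs which have the endpoints of the $V_i$ and leave one puncture in each complementary region.
We call the reduced system the \emph{diagram} of $x$.

Consider two nonisotopic reduced arcs with the endpoints of $V_i$.
Where their itineraries first differ, they enter a half-disc through the same segment, or at their common origin, and leave it through different segments, or one of them ends.
The one whose way out comes later, going clockwise around the half-disc from the entrance, is said to be \emph{to the right} of the other.
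This relation compares the terminal points of lifts with a common origin in the universal cover.
It is therefore a linear order preserved by $B_n$; see \cite{FGRRW,SW}.

\begin{lem}\label{L:Right}
If $x^{-1}y$ is $\s_r$-positive, then $yV_i=xV_i$ for $i>r$, and $yV_r$ is to the right of $xV_r$.
\end{lem}

\begin{proof}
The generator $\s_j$ fixes $V_i$ for $j\neq i$.
The arc $\s_rV_r$ has itinerary $(r+1,r,r-1)$, so it is to the right of $V_r$.
Hence $u\s_rV_r$ is to the right of $uV_r$ for every braid $u$.
Apply this along an expression of $x^{-1}y$.
\end{proof}

\subsection{Labels and the Garside length}

\begin{defi}\label{D:Label}
Draw an arc starting on the lower boundary so that it is smooth, and vertical at its ends and at its crossings.
The \emph{label} of a crossing is the angle through which the tangent has turned since the origin, divided by $\pi$.
For $x\in B_n$, we denote by $L_j(x)$ the set of labels of the crossings of its diagram with $S_j$.
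\end{defi}

The first crossing of an arc has label $0$.
A piece between two crossings adds $1$ if it runs leftwards above the axis or rightwards below it, and subtracts $1$ otherwise.
Removing a bigon does not change the labels of the remaining crossings, since they are integers that vary continuously during the isotopy.

\begin{exam}
The arc $\s_1^2V_1$ has itinerary $(2,0,1,2,0)$ and labels $0,1,2,1,0$.
\end{exam}

\begin{lem}\label{L:Act}
Let $x\in B_n$, $i\in[1,n-1]$ and $j\in[0,n]$ with $j\neq i$. Then
\[
L_i(\s_i^{\pm1}x)=L_i(x)\pm1,\qquad L_j(\s_i^{\pm1}x)\subseteq L_j(x)\cup L_i(x),\qquad L_{n-i}(\Delta_nx)=L_i(x)+1.
\]
\end{lem}

\begin{proof}
We may assume that the arcs meet the support of $\s_i$ only in vertical chords through $S_i$.
The half twist $\s_i^{\pm1}$ replaces such a chord, of label $\ell$, by a path with three crossings, of labels $\ell$, $\ell\pm1$, $\ell$.
Only the middle one lies in $S_i$, and all other labels are unchanged.
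After removing bigons we get the second relation and the inclusion $L_i(\s_i^{\pm1}x)\subseteq L_i(x)\pm1$.
Applying this inclusion to the inverse half twist gives equality.

The braid $\Delta_n^{\pm1}$ rotates a disc containing all inner segments through the angle $\pm\pi$.
This gives $L_{n-i}(\Delta_n^{\pm1}x)\subseteq L_i(x)\pm1$, and equality follows in the same way.
\end{proof}

In particular all labels of a positive braid are nonnegative.
Below, $L\geq k$ means that every element of $L$ is at least $k$.

\begin{lem}\label{L:Descent}
If $x\in B_n^+$ and $i\in[1,n-1]$ satisfy $L_i(x)\geq1$, then $\s_i\dv x$.
\end{lem}

\begin{proof}
We use induction on the length of $x$, and Lemma~\ref{L:Act} throughout.
Since $L_i(1)=\{0\}$, we can write $x=\s_jx'$ with $x'$ positive, and we may assume $j\neq i$.
Then $L_j(x)\geq1$, hence $L_i(x')\geq1$.
By induction $x'=\s_ix''$ with $x''$ positive.
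If $|i-j|\geq2$ we are done.

Suppose $|i-j|=1$.
We have $L_i(\s_i^{-1}x)\geq0$ and $L_j(\s_i^{-1}x)\geq1$.
So $t=\s_j^{-1}\s_i^{-1}x$ satisfies $L_i(t)\geq0$ and $L_j(t)\geq0$, and thus $L_j(\s_i^{-1}t)\geq0$.
The braid relation gives $\s_i^{-1}t=\s_j^{-1}x''$, so $L_j(x'')\geq1$.
By induction $\s_j\dv x''$.
Therefore $x$ is a multiple of $\s_j\s_i\s_j=\s_i\s_j\s_i$.
\end{proof}

The next statement is a version for vertical arcs of the theorem of \cite{Wiest}.

\begin{prop}\label{P:Window}
A braid belongs to $\Div(\Delta_n^d)$ if, and only if, all labels of its diagram lie in $[0,d]$.
\end{prop}

\begin{proof}
Let $N$ be the set of braids whose labels on inner segments are nonnegative.
It contains $1$ and is stable under left multiplication by $B_n^+$.
If $x\in N$ and $\s_ix$ is positive, then $L_i(\s_ix)\geq1$, so $x$ is positive by Lemma~\ref{L:Descent}.
Every braid becomes positive after left multiplication by some positive braid, hence $N=B_n^+$.

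Reflection in the vertical diameter exchanges $\s_i$ with $\s_{n-i}^{-1}$ and changes the signs of the labels.
So $x^{-1}$ is positive exactly when the labels of $x$ on inner segments are nonpositive.
Apply this to $\Delta_n^{-d}x$ and use Lemma~\ref{L:Act}.
We find that $1\dv x\dv\Delta_n^d$ holds exactly when the labels of $x$ on inner segments lie in $[0,d]$.

Finally, if $x=\s_ix'$ lies in $\Div(\Delta_n^d)$ with $x'$ positive, then $x'$ lies in $\Div(\Delta_n^d)$ too.
The labels of $x$ on $S_0$ and $S_n$ are labels of $x'$, so they lie in $[0,d]$ by induction.
\end{proof}

\section{The block recursion.}

\subsection{Drawing a diagram}

We draw the arcs in the order $n-1,\dots,1$, each one from its lower end.

\begin{defi}
A \emph{drawing} is a system of disjoint reduced arcs $\gamma_{n-1},\dots,\gamma_i$ in which each $\gamma_j$ starts at the lower end of $V_j$.
For $j>i$, the arc $\gamma_j$ finishes at the upper end of $V_j$.
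The arc $\gamma_i$ stops at a \emph{tip}, just after its last crossing, or just after its origin if it has no crossing.
We also allow \emph{complete} drawings, with $n-1$ finished arcs and no tip.
Drawings are taken up to isotopy preserving the axis.

The crossings cut the segments into \emph{gaps}.
The arcs and the axis cut $D$ into \emph{faces}.
The \emph{degree} of a face is the number of gaps on its boundary.
\end{defi}

Each gap borders one face above the axis and one below.
Every face has degree at least $1$.
A face that does not touch $\partial D$ has degree at least $2$, because the arcs are reduced.

\begin{lem}\label{L:Gaps}
Two gaps of a face lie in different segments, unless the face contains the tip and they are the two gaps adjacent to the last crossing of the unfinished arc.
\end{lem}

\begin{proof}
Suppose they lie in one segment.
A path joining them through the face bounds a disc with a part of that segment, and this part contains a crossing.
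A piece entering the disc from such a crossing cannot reach $\partial D$.
It cannot return to the segment, since the arcs are reduced.
So it ends at the tip, and there is only one such crossing.
\end{proof}

Let $F$ be the face containing the tip.
Its \emph{exits} are its gaps, except the two adjacent to the last crossing of $\gamma_i$, together with the upper end of $V_i$ if this point lies on the boundary of $F$.
There are at most $n+1$ exits, and we number them clockwise from the point where $\gamma_i$ entered $F$.
A \emph{step} extends $\gamma_i$ across $F$ and through an exit.
If the exit is the upper end of $V_i$, the step finishes $\gamma_i$ and, for $i>1$, starts $\gamma_{i-1}$.

Every drawing arises by a unique sequence of steps from the \emph{initial} drawing, in which $\gamma_{n-1}$ has just started.
By Lemma~\ref{L:Gaps}, this sequence is determined by the itineraries.
Lemma~\ref{L:Right} and the linearity of $<$ now give the following.

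\begin{lem}\label{L:Lex}
We have $x<y$ if, and only if, the sequence of steps drawing the diagram of $x$ precedes that of $y$ lexicographically.
\end{lem}

\subsection{Streets}

\begin{defi}
A face is \emph{plain} if it has degree $2$, does not touch $\partial D$ and does not contain the tip.
The other faces are \emph{junctions}.
A \emph{street} is a maximal sequence of distinct gaps in which any two consecutive ones are the gaps of a plain face.
\end{defi}

Every complementary region of the arcs touches $\partial D$.
Plain faces therefore cannot close up into a cycle, and both ends of a street open onto junctions.

\begin{exam}
Take $n=2$, and let $\gamma_1$ have itinerary $(2,0)$ so far.
Call the gaps $e_0,\dots,e_4$ from left to right.
The upper faces have gaps $\{e_0,e_4\}$ and $\{e_1,e_2,e_3\}$.
The lower faces have gaps $\{e_0,e_1,e_2,e_3\}$ and $\{e_4\}$.
The tip lies between $e_0$ and $e_1$, so the exits are $e_2$ and $e_3$.
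The step through $e_2$ creates a plain face below the puncture $1$, and with it a street of two gaps.
\end{exam}

\begin{lem}\label{L:Few}
A drawing has fewer than $7n$ streets.
\end{lem}

\begin{proof}
Consider the sum of $\deg F-2$ over all faces.
Its initial value is $2n-2$.
A step adds one face and at most one gap, so the sum never increases.
At most $2n+1$ faces touch $\partial D$ or contain the tip, and these satisfy $\deg F\leq3(\deg F-2)+4$.
The other junctions satisfy $\deg F\leq3(\deg F-2)$.
The degrees of the junctions thus add up to at most $3(2n-2)+4(2n+1)=14n-2$.
Their sum is twice the number of streets.
\end{proof}

An arc entering a plain face has only one exit.
We group these forced steps together.
A \emph{move} consists in choosing an exit and, if it is a gap, running through the whole street that starts there.
Lemma~\ref{L:Lex} remains true with moves in place of steps.

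\begin{defi}
The \emph{shape} of a drawing consists of the following data, up to renaming junctions and gaps:

-- for each junction, its half-disc, the list of its gaps from left to right, and the part of $\partial D$ that it touches;

-- the pairing of the entries of these lists by the streets;

-- unless the drawing is complete, the index of the unfinished arc and the position of the tip, either at the origin of the arc or between two consecutive gaps of a junction.
\end{defi}

By Lemma~\ref{L:Few}, the number $C_n$ of shapes is finite.
We now fix $d$ and add the numerical data.

\begin{defi}
Orient a street.
An arc running through it gets labels $\ell+h_0,\dots,\ell+h_m$, where $h_0=0$ and the $h_k$ depend only on the oriented street.
Its \emph{profile} is the triple $(h_m,\min_kh_k,\max_kh_k)$ if $\max_kh_k-\min_kh_k\leq d$, and is the symbol $\infty$ otherwise.

Let $P$ be a drawing with all labels in $[0,d]$.
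Its \emph{state} consists of its shape, the profiles of its streets, and the label of the last crossing of the unfinished arc, if there is one.
A move is \emph{admissible} if all the new labels lie in $[0,d]$.
\end{defi}

The profile of a street determines that of the reversed street.
There are at most $(d+1)^3+1$ profiles, so the number of states is at most $C_n(d+2)^{21n}$.

\begin{lem}\label{L:State}
$(i)$ The shape of a drawing determines its number of exits and its shape after each move.
For a complete drawing, it determines whether the drawing is the diagram of a braid.

$(ii)$ The state determines which moves are admissible, and the state after each of them.
For fixed $n$, these are found by a bounded number of additions, subtractions and comparisons.
\end{lem}

\begin{proof}
Consider a move from the face $F$ through a gap.
The new piece in $F$ splits it into two faces.
Their lists of gaps and their parts of $\partial D$ are determined by the positions of the tip and of the exit.

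The arc then splits the street lengthwise into a left copy and a right copy, each with the profile of the original.
The last gap is split in two, and the new tip lies between the halves.
At each end of the street, the half-disc of the junction tells whether the arc is going up or down, hence which half of the gap belongs to which copy.
This description is also valid when the street returns to $F$.

Finally, either part of $F$ may have become plain, and then the two streets opening onto it merge.
Suppose their profiles, taken in the same direction, are $(h,\mu,\nu)$ and $(h',\mu',\nu')$.
Passing through that part of $F$ changes the label by some $\varepsilon=\pm1$, which is known from its half-disc and the order of its two gaps.
The merged street has profile
\[
\big(h+\varepsilon+h',\ \min(\mu,h+\varepsilon+\mu'),\ \max(\nu,h+\varepsilon+\nu')\big),
\]
or $\infty$ if this range exceeds $d$.
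It also has profile $\infty$ if one of the two streets has.
A move that finishes an arc only splits $F$ and puts the tip at the origin of the next arc, if there is one.

The label $\ell$ of the first crossing of a move is $0$ if the arc has just started.
Otherwise it differs from the previous label by a sign read from the shape.
The move is admissible exactly when the profile $(h,\mu,\nu)$ of the street is finite and satisfies $\ell+\mu\geq0$ and $\ell+\nu\leq d$.
The last label is then $\ell+h$.

In a complete drawing, each punctured complementary region retracts onto a component of the graph whose vertices are the junctions and whose edges are the streets.
Its number of punctures is the first Betti number of that component, so it is determined by the shape.
\end{proof}

\subsection{From states to blocks}

\begin{lem}\label{L:Translate}
Let $P$ and $P'$ be drawings of the same shape.
There is a braid $g$ such that, whenever a sequence of moves takes $P$ to the diagram of a braid $x$, it takes $P'$ to the diagram of $gx$.
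\end{lem}

\begin{proof}
Remove from $D$ thin neighbourhoods of the punctures and of the arcs of $P$.
The remaining surface $D_P$ is assembled from one disc for each junction and one band for each street.
The shape prescribes how the bands are attached, and where the tip and the parts of $\partial D$ lie on the boundary.
So there is an orientation-preserving homeomorphism $D_P\to D_{P'}$ which matches discs, bands and tips, and is the identity on $\partial D\cap D_P$.

The boundary circles of $D_P$ that miss $\partial D$ are exactly those surrounding the punctures.
The neighbourhoods of the arcs are unpunctured discs, attached to $\partial D$ at the same places for $P$ and for $P'$.
The homeomorphism therefore extends to a homeomorphism $f$ of $D$ which fixes $\partial D$, permutes the punctures and sends the arcs of $P$ to those of $P'$.
Let $g$ be its class in $B_n$.

A move adds to $P$ a path that crosses one disc and then either follows the core of one band or ends on $\partial D$.
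Up to an isotopy within the discs and bands, its image under $f$ is the path added to $P'$ by the same move.
The new discs and bands arise from the old ones by the same splittings and mergers on both sides, so $f$ matches them as well.
By induction on the number of moves, $f$ sends the final arcs obtained from $P$ to those obtained from $P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Block}]
For each shape $\tau$, choose a drawing $P_\tau$ of that shape, taking the initial drawing for the initial shape.
For an exit $e$, let $\tau\cdot e$ be the shape after the move.
Let $g_{\tau,e}$ be the braid given by Lemma~\ref{L:Translate} when $P$ is $P_{\tau\cdot e}$ and $P'$ is the result of the move $e$ on $P_\tau$.
Call $\tau$ \emph{final} if $P_\tau$ is the diagram of a braid $x_\tau$.
Let $G_n$ be the set of all the $g_{\tau,e}$ and $x_\tau$.
These finite data do not depend on $d$.

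Let $q$ be a state, of shape $\tau$.
By Lemma~\ref{L:State}, it determines the set of sequences of admissible moves that end at a final shape.
Apply these sequences to $P_\tau$ in lexicographic order, and let $\Sigma(q)$ be the resulting list of braids.
If $\tau$ is final, then $\Sigma(q)=(x_\tau)$.
Otherwise, let $e_1<\dots<e_k$ be the admissible moves.
Sorting the sequences by their first move and applying Lemma~\ref{L:Translate} gives
\begin{equation}\label{E:Rec}
\Sigma(q)=g_{\tau,e_1}\Sigma(q\cdot e_1)+\dots+g_{\tau,e_k}\Sigma(q\cdot e_k).
\end{equation}
For the initial state $q_0$, Proposition~\ref{P:Window} and Lemma~\ref{L:Lex} give $\Sigma(q_0)=\Sigma_{n,d}$.

Keep only the states that lie on a path of admissible moves from $q_0$ to a final shape.
In the equations \eqref{E:Rec} for these states, this deletes only empty terms.
The remaining graph has no cycle: a cycle would yield infinitely many such paths, hence infinitely many divisors of $\Delta_n^d$.
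The states can thus be ordered so that \eqref{E:Rec} is a block recursion ending with $\Sigma(q_0)$.
There are at most $C_n(d+2)^{21n}$ of them.
By Lemma~\ref{L:State}$(ii)$, the graph can be built, pruned and sorted in time polynomial in $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Rank}]
The lengths of the blocks are computed from \eqref{E:Rec} by adding integers not exceeding $(n!)^d$.
To find the $k$th entry, start from $q_0$, locate the term of \eqref{E:Rec} that contains it, subtract from $k$ the lengths of the preceding terms, and repeat.
No state is visited twice, so the entry is obtained as a product of polynomially many elements of $G_n$.

Two braid words can be compared for $<$ in polynomial time \cite{FGRRW,DDRW}.
The number of entries smaller than a given braid is then found by bisection, with $O(d)$ such comparisons.
\end{proof}

\section{Other orderings and other types.}

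\subsection{Other orderings and subgroups}

Choose any order in which to inspect $V_1,\dots,V_{n-1}$.
Declare $x$ smaller than $y$ if $yV_i$ is to the right of $xV_i$ for the first $i$ at which these arcs differ.
This defines a left-invariant linear order, of the kind studied in \cite{SW}.
Drawing the arcs in the chosen order changes nothing in Section~4, so Theorem~\ref{T:Block} holds for each of these orderings.

\begin{prop}\label{P:Sub}
Let $H$ be a subgroup of finite index in $B_n$.
Theorem~\ref{T:Block} and Corollary~\ref{C:Rank} hold for the increasing list of $H\cap\Div(\Delta_n^d)$, with constants depending on $H$.
\end{prop}

\begin{proof}
For a left coset $K$ of $H$, let $\Sigma(q,K)$ be the sublist of entries of $\Sigma(q)$ lying in $K$.
These lists satisfy \eqref{E:Rec}, with terms $g_{\tau,e}\Sigma(q\cdot e,g_{\tau,e}^{-1}K)$.
We argue as before with the pairs $(q,K)$, starting from $(q_0,H)$.
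\end{proof}

\subsection{Braids of type $B$}

Let $A$ be the Artin--Tits group of type $B$ and rank $m\geq2$.
As in \cite{FF}, its generators are $\theta_0,\dots,\theta_{m-1}$ and its Garside element is $\Delta^B$.
We use two classical embeddings, in which $i\geq1$:
\begin{align*}
\iota&:A\to B_{m+1},&\theta_0&\mapsto\s_1^2,&\theta_i&\mapsto\s_{i+1},\\
\varphi&:A\to B_{2m},&\theta_0&\mapsto\s_m,&\theta_i&\mapsto\s_{m-i}\s_{m+i}.
\end{align*}
The image of $\iota$ is the stabilizer of the puncture $1$, which has finite index \cite{KP}.
The map $\varphi$ identifies the positive monoid of $A$ with the set of positive braids fixed by $\s_i\mapsto\s_{2m-i}$, and it sends $\Delta^B$ to $\Delta_{2m}$ \cite{Crisp}.
We identify $A$ with $\iota(A)$ and order it by $<$.
Divisibility in $A$ is not the restriction of divisibility in $B_{m+1}$, so the next result needs more than Proposition~\ref{P:Sub}.

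\begin{prop}
Theorem~\ref{T:Block} and Corollary~\ref{C:Rank} hold, with $n=m+1$, for the increasing list of the divisors of $(\Delta^B)^d$ in the positive monoid of type $B$.
\end{prop}

\begin{proof}
By Proposition~\ref{P:Window}, an element $x\in A$ is such a divisor exactly when all labels of $\varphi(x)$ lie in $[0,d]$.
We read this condition on the diagram of $\iota(x)$.

Take the double cover of $D$ branched over the puncture $1$, and forget the branch point.
The lift of $\iota(x)$ is $\varphi(x)$, as one sees on the generators.
The axis of the cover is the preimage of the real interval from $1$ to $n+1$.
The arcs of $\varphi(x)$ are the lifts of those of $\iota(x)$, with the middle arc appearing twice.
The two lifts of an arc are exchanged by a half-turn.
They carry the same labels, because the total turning of a finished arc is zero.

A lift can fail to be reduced only if an itinerary contains $1,0,1$.
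In that case the two pieces, together with a part of $S_1$, would bound a disc containing the puncture $1$ and no other.
One end of the arc would enter this disc and, being reduced, would spiral inwards forever.
So the lifts are reduced.

A piece joining two crossings outside $S_0$ changes the label by the same amount as its lift.
The two pieces on either side of a crossing in $S_0$, when both end on the axis, turn in the same direction and lift to a single piece turning in that direction.
We therefore modify the labelling rule in $D$.
The first crossing gets label $\frac12$ if it lies in $S_0$, and $0$ otherwise.
A piece between two crossings contributes $\pm\frac12$ instead of $\pm1$ if one of them lies in $S_0$.
The crossings outside $S_0$ now carry the labels of their lifts, and each crossing in $S_0$ differs by $\frac12$ from a neighbour.
Our condition says that all modified labels lie between $-\frac12$ and $d+\frac12$.

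Add to the shape the information of which gaps of the junctions lie in $S_0$.
Define profiles by the modified rule, with range at most $d+1$.
The number of states is still $O(d^{21n})$, and Lemmas~\ref{L:State} and~\ref{L:Translate} hold with the same proofs.
Now restrict to $\iota(A)$ with the pairs $(q,K)$ of Proposition~\ref{P:Sub}.
Only finitely many paths yield an element of $\iota(A)$, so the graph pruned to these paths has no cycle, and we conclude as in Section~4.
\end{proof}

Theorem~\ref{T:Succ} holds for every positive braid $z$, whereas Theorem~\ref{T:Block} is proved only for powers of the Garside element.
We do not know whether, for fixed $n$, the increasing list of $\Div(z)$ always has a block recursion of size polynomial in the length of $z$.

\end{document}
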